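\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title[Bridgeland stability and equivariant dHYM metrics]{Bridgeland Stability and the Deformed Hermitian--Yang--Mills Equation for Equivariant Bundles}
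\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a compact Riemann surface. We prove that every Bridgeland stable $SU(2)$-equivariant vector bundle on $X\times\PP^1$ with phase in $(0,\pi)$ carries a smooth solution of the deformed Hermitian--Yang--Mills system. The ranks and the length of the associated holomorphic chain are arbitrary, as is the invariant K\"ahler form. The solution minimizes a Kempf--Ness functional, and is obtained from a double obstacle problem for the curvature. When the twisted weights of the bundle are positive, we show that Bridgeland stability, $Z$-stability and coercivity of this functional are equivalent. We also prove the conjecture of Collins and Zhang that $Z$-stability and Bridgeland stability agree for bundles of vortex type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Do85,Do87,UY}, a slope stable vector bundle admits a Hermitian--Yang--Mills metric. Mirror symmetry suggests a nonlinear version of this statement, in which slope stability is replaced by Bridgeland stability \cite{Br} and the equation by the deformed Hermitian--Yang--Mills (dHYM) equation \cite{MMMS,LYZ,CY}. For line bundles the equation is scalar and much is known. In higher rank it is a fully nonlinear system, and its natural functional has no known convexity. Away from perturbative and homogeneous situations, it has been solved only for a few special families of bundles.

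This paper proves that Bridgeland stability implies existence for all $SU(2)$-equivariant bundles on the product of a curve with $\PP^1$.

Let $\cE$ be a holomorphic vector bundle on a compact K\"ahler surface $(\cX,\omega)$, with central charge
\[
Z(\cE)=-\int_{\cX}e^{-\frac{i}{2\pi}\omega}\,ch(\cE).
\]
We assume ${\rm Im}\,Z(\cE)>0$ and put $\theta={\rm Arg}\,Z(\cE)\in(0,\pi)$. The \emph{dHYM system} for a Hermitian metric with Chern curvature $F$ is
\begin{equation}\label{eq:dhym}
{\rm Im}\big(e^{-i\theta}(\omega\otimes I-F)^2\big)=0,\qquad
{\rm Re}\big(e^{-i\theta}(\omega\otimes I-F)^2\big)>0 .
\end{equation}
The inequality is the calibration constraint of Collins--Zhang \cite{CZ}.

From now on $\cX=X\times\PP^1$, where $X$ is a compact connected Riemann surface and $SU(2)$ acts on the second factor. Let $\omega_{FS}$ be the Fubini--Study form of area $2\pi$. Every invariant K\"ahler form can be written $\omega=\varsigma(\omega_X+\omega_{FS})$ with $\varsigma>0$. An equivariant bundle splits smoothly as $\bigoplus_nE_n\boxtimes\cO(n)$, and is determined by a chain of holomorphic maps $E_n\to E_{n-2}$ on $X$. The integers $n$ with $E_n\neq0$ are its \emph{weights}.

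Bridgeland stability will always refer to the Arcara--Bertram stability condition \cite{AB} with central charge $Z$, tested in $D^b{\rm Coh}^{SU(2)}(\cX)$. This is implied by stability in $D^b{\rm Coh}(\cX)$. Let $\cH$ be the space of smooth invariant metrics for which $iF+\cot\theta\,\omega$ is positive along both factors of $\cX$. The invariant solutions of \eqref{eq:dhym} are exactly the critical points in $\cH$ of a Kempf--Ness functional $\cM$, defined in \eqref{eq:M}. Fix a reference metric $h_0$. We call $\cM$ \emph{coercive} if there are $\delta,C>0$ such that, on $\cH$,
\[
\cM(h)\geq\delta J(h)-C,\qquad J(h):=\inf_{t\in\mathbb R}\big\|\log(h_0^{-1}h)-tI\big\|_{L^1}.
\]

\begin{thm}\label{thm:main}
Let $\cE\to X\times\PP^1$ be an $SU(2)$-equivariant holomorphic vector bundle with ${\rm Im}\,Z(\cE)>0$. If $\cE$ is Bridgeland stable, then it admits a smooth invariant solution of \eqref{eq:dhym}. Moreover, $\cM$ is coercive and attains its minimum over $\cH$ at such a solution.
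\end{thm}

Collins--Zhang \cite{CZ} obtained existence for bundles of \emph{vortex type}, which have weights $0,2$ and $\rk E_2=1$, at phases $\theta\le\arctan(\varsigma/2)$ and $\theta\geq\pi/2$. Theorem~\ref{thm:main} has no restriction on the weights, the ranks or the phase.

Our second result is a converse. Following \cite{CZ}, call $\cE$ \emph{$Z$-stable} if all its nonzero equivariant quotients have ${\rm Im}\,Z>0$, and every proper equivariant subsheaf with ${\rm Arg}\,Z\in(0,\pi]$ has ${\rm Arg}\,Z<\theta$.

\begin{thm}\label{thm:corr}
Let $\cE$ be an equivariant bundle with ${\rm Im}\,Z(\cE)>0$, and suppose $n+\varsigma\cot\theta>0$ for every weight $n$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cE$ is Bridgeland stable;
\item[(ii)] $\cE$ is $Z$-stable;
\item[(iii)] ${\rm Im}\big(Z(\mathcal S)/Z(\cE)\big)<0$ for every equivariant subsheaf $0\neq\mathcal S\subsetneq\cE$;
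\item[(iv)] $\cH$ is nonempty and $\cM$ is coercive.
\end{itemize}
If $\cH$ is nonempty and $\cM$ is bounded below on $\cH$, then $\cE$ is Bridgeland semistable. Thus, unless $\cE$ is strictly semistable, it is Bridgeland stable if and only if \eqref{eq:dhym} has an invariant solution minimizing $\cM$.
\end{thm}

The hypothesis holds, for instance, for every chain with nonnegative weights when $\theta<\pi/2$. The next statement settles the conjecture of \cite[\S8.3]{CZ}, and includes the existence half of the conjecture of \cite[\S8.2]{CZ}.

\begin{cor}\label{cor:vortex}
A bundle of vortex type with ${\rm Im}\,Z>0$ is $Z$-stable if and only if it is Bridgeland stable. In that case it admits a solution of \eqref{eq:dhym}.
\end{cor}

We make no claim about solutions that do not minimize $\cM$. In particular, we prove neither uniqueness nor that an arbitrary solution forces stability.

The proof does not use a continuity method. Let $A$ be the component of $iF+\cot\theta\,\omega$ along $X$. On metrics with $A\geq0$, the nonlinear part of $\cM$ is nonnegative, and the rest dominates the Donaldson functional of an auxiliary quiver bundle. We show that this quiver bundle is stable when $\cE$ is Bridgeland stable. This allows us to minimize $\cM$ subject to pointwise lower and upper bounds on $A$. The Lagrange multiplier of the lower bound vanishes by an integration by parts. The main work is to show that the multiplier of the upper bound vanishes once that bound is large.

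The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:back} reviews earlier work.
\item Section~\ref{sec:red} reduces \eqref{eq:dhym} to a system on $X$ and computes $\cM$. We allow a general invariant Monge--Amp\`ere equation for vector bundles, since this takes no extra work.
\item Section~\ref{sec:stab} states the general existence result, Theorem~\ref{thm:general}. It constructs the quiver bundle and compares Bridgeland stability with $Z$-stability.
\item Section~\ref{sec:coer} deduces coercivity from stability.
\item Section~\ref{sec:obs} solves the obstacle problem.
\item Section~\ref{sec:est} proves estimates which are independent of the obstacles.
\item Section~\ref{sec:end} removes the upper obstacle and completes the proofs.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{The dHYM equation and stability conditions}
The equation was derived for line bundles in \cite{MMMS,LYZ}. Its analysis was begun by Jacob--Yau \cite{JY} and Collins--Jacob--Yau \cite{CJY}. Collins--Yau \cite{CY} developed a variational picture, related it to Bridgeland stability, and proposed the equation in higher rank. The implication in Theorem~\ref{thm:main} cannot hold on every surface: Collins--Shi \cite{CS} found Bridgeland stable line bundles without solutions on the blow-up of $\PP^2$.

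In higher rank, Dervan--McCarthy--Sektnan \cite{DMS} constructed solutions near the large volume limit, and Charbonneau--Oliveira--Sena-Dias \cite{COS} found homogeneous solutions. Keller--Scarpa \cite{KS} proved the necessity of stability for $Z$-positive solutions of rank two on surfaces. The functional $\cM$ appears in McCarthy's thesis \cite{Mc}, where it is shown to be convex along geodesics of $Z$-positive metrics. That positivity is not an algebraic consequence of the equation \cite{BP,CG,CZ}, and we do not use it.

\subsection{Vortices and chains}
Equivariant bundles on $X\times\PP^1$ were identified with holomorphic chains by \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG1,AG2}, who also solved the linear vortex equations for quivers \cite{AG3}. Nonlinear equations on equivariant bundles of rank two were treated by Pingali \cite{Pi}, Takahashi \cite{Ta} and Ghosh \cite{Gh}. The closest results to ours are those of Collins--Zhang \cite{CZ} and of Li--Sun \cite{LS}. The latter settle solvability for the chains $\cO(1)\to\cO(2)^{\oplus2}\to\cO(3)$ over $X=\PP^1$, for one K\"ahler class. Both papers use Leray--Schauder degree theory.

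Three of our tools have precedents. Minimizing a Donaldson functional under a curvature bound goes back to Bradlow \cite{Bra}, for the linear vortex equation and an $L^p$ bound. Our quiver bundle comes from Beilinson's resolution \cite{Be} along the fibres; the corresponding glued stability conditions on ruled surfaces were studied by Uchiba \cite{Uc}. Finally, the H\"older estimate is organized as a blow-up argument in the manner of Simon \cite{Si}.

\section{Dimensional reduction}\label{sec:red}

\subsection{Equivariant bundles and chains}
A \emph{chain} is a graded coherent sheaf $G=\bigoplus_{n\in\mathbb Z}G_n$ on $X$, with finitely many nonzero summands, together with an endomorphism $\phi$ mapping $G_n$ to $G_{n-2}$. The abelian category of chains is equivalent to ${\rm Coh}^{SU(2)}(\cX)$ \cite{AG1}, \cite[Theorem 2.5]{AG2}. The sheaf attached to $G$ is filtered with quotients $G_n\boxtimes\cO(n)$.

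Let $(E,\phi)$ be the chain of $\cE$, and write $\phi_n=\phi|_{E_n}$. Then $\dbar_\cE=\dbar_E+\phi\,\zeta$, where $\zeta$ is an invariant $\cO(-2)$-valued $(0,1)$-form on $\PP^1$ of unit length. Invariant metrics on $\cE$ correspond to metrics $h=\bigoplus h_n$ on $E$. All metrics and all Hermitian endomorphisms below respect the grading.

Fix $b,c\in\mathbb R$ and a smooth function $f>0$ on $X$. We study the equation
\begin{equation}\label{eq:MA}
\Theta^2=2f\,\omega_X\wedge\omega_{FS}\otimes I,\qquad \Theta:=iF+(b\,\omega_X+c\,\omega_{FS})\otimes I .
\end{equation}
At a point, take coordinates with $\omega_X=i\,dz\wedge d\bar z$, $\omega_{FS}=i\,dw\wedge d\bar w$ and $\zeta=d\bar w$. Since $\zeta$ is parallel,
\[
\Theta=A\,\omega_X+B\,\omega_{FS}+i\xi\,dz\wedge d\bar w+i\xi^*dw\wedge d\bar z .
\]
Here, with $N$ acting on $E_n$ as multiplication by $n$,
\[
A=i\Lambda F_h+b,\qquad B=N+c+[\phi,\phi^*],\qquad \xi=\nabla_z\phi .
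\]
Writing $\{\cdot,\cdot\}$ for the anticommutator, \eqref{eq:MA} becomes
\begin{equation}\label{eq:mu}
\mu(h):=\tfrac12\{A,B\}-\tfrac12\{\xi,\xi^*\}-f=0 .
\end{equation}
We put $\cH=\{h\text{ smooth}:A>0,\ B>0\}$.

\begin{lem}\label{lem:dhym}
Let $\kappa=\varsigma\cot\theta$, $b=c=\kappa$ and $f=\varsigma^2\csc^2\theta$. A smooth invariant metric solves \eqref{eq:dhym} if and only if $\mu(h)=0$ and $h\in\cH$.
\end{lem}
\begin{proof}
We have ${\rm Im}(e^{-i\theta}(\omega-F)^2)=\sin\theta\,(\Theta^2-\csc^2\theta\,\omega^2)$. When this vanishes, the real part equals $2\csc\theta\,\omega\wedge iF$, so the calibration constraint reads $A+B>2\kappa$. Equation \eqref{eq:mu} gives
\[
(A+B)^2=4f+(A-B)^2+2\{\xi,\xi^*\}.
\]
As $f>\kappa^2$, the constraint is equivalent to $A+B>0$. In that case $A+B>|A-B|$ by operator monotonicity of the square root, so $A,B>0$.
\end{proof}

\subsection{Notation and conventions}
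Integrals over $X$ use $\omega_X$, the area of $X$ is $|X|$, and $\lambda$ is the mean of $f$. We put $\Delta=\frac12(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)$ in a coordinate as above. For a sheaf $V$ on $X$ let
\[
d(V)=\frac{2\pi}{|X|}\deg V+b\rk V .
\]
For a bundle this is the mean of $\tr A$. For a chain $G$ define the additive invariants
\[
d(G)=\sum_n d(G_n),\qquad v(G)=\sum_n(n+c)\rk G_n,\qquad m(G)=\sum_n(n+c)\,d(G_n)-\lambda\rk G .
\]
Shifting all weights by $k$ and replacing $c$ by $c-k$ changes none of $\Theta,d,v,m$. We may therefore assume $c\in(-1,0]$. If $c$ is an integer, we may equally take $c=-1$.

Since $\phi$ is holomorphic, $\Delta\phi=-\frac12[A,\phi]$. Hence
\begin{equation}\label{eq:boch}
\Delta(\phi\phi^*)=\xi\xi^*-\tfrac12\{A,\phi\phi^*\}+\phi A\phi^*,\qquad
\Delta(\phi^*\phi)=\xi^*\xi+\tfrac12\{A,\phi^*\phi\}-\phi^*A\phi .
\end{equation}
Taking traces gives
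\begin{equation}\label{eq:trace}
\tr\mu=\tr(AB)-|\xi|^2-f\rk E=\sum_n(n+c)\tr A_n-f\rk E-\Delta|\phi|^2 .
\end{equation}
Thus $\int\tr\mu=|X|\,m(E)$, and we assume $m(E)=0$ throughout. We also note that $\sum_{k\geq n}\tr B_k=\sum_{k\geq n}(k+c)\rk E_k-|\phi_n|^2-|\phi_{n+1}|^2$. So there is a constant $R_0$ such that, pointwise,
\begin{equation}\label{eq:R0}
B\geq0\quad\Longrightarrow\quad|\phi|\le R_0 .
\end{equation}

\subsection{The Kempf--Ness functional}
For a bundle on $X$ let $\cD$ be the Donaldson functional, with first variation $\int\tr(h^{-1}\dot h\,A)$. We use two standard facts \cite{Do85,Ko,Sim}. First, with $\Psi(t)=(e^t-1-t)/t^2$,
\begin{equation}\label{eq:D1}
\cD(he^s)=\cD(h)+\int\tr\big(sA(h)\big)+\int\big\langle\Psi(\ad s)\dbar s,\dbar s\big\rangle_h .
\end{equation}
Second, given a subbundle, $\cD(h)$ equals the sum of the functionals of the restricted and quotient metrics, plus the squared $L^2$ norm of the second fundamental form, plus a constant. In particular,
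\begin{equation}\label{eq:D2}
\cD(h)\geq\cD(h^{\rm sub})+\cD(h^{\rm quot})-C .
\end{equation}
Put $u_n=\log\det(h_{0,n}^{-1}h_n)$, and define
\begin{equation}\label{eq:M}
\cM=\cM_0+\cI,\qquad
\cM_0=\sum_n\Big((n+c)\cD(h_n)-\int fu_n\Big),\qquad
\cI=\frac12\int\tr\big(A\{\phi,\phi^*\}\big).
\end{equation}
Notice that $\cI\geq0$ whenever $A\geq0$.

\begin{lem}
For Hermitian $s$ we have $\frac{d}{dt}\big|_{t=0}\cM(he^{ts})=\int\tr(s\mu(h))$.
\end{lem}
\begin{proof}
Identify $he^{ts}$ with $h$ by conjugating with $e^{ts/2}$. Then
\begin{equation}\label{eq:var}
\dot A=-\Delta s,\qquad\dot\phi=\tfrac12[s,\phi].
\end{equation}
By \eqref{eq:boch}, the variation of $A$ contributes to $2\dot\cI$ the term
\[
\int\tr s\Big(\tfrac12\{A,[\phi,\phi^*]\}-\{\xi,\xi^*\}-\phi A\phi^*+\phi^*A\phi\Big).
\]
The variation of $\phi$ contributes $\int\tr s\big(\frac12\{A,[\phi,\phi^*]\}+\phi A\phi^*-\phi^*A\phi\big)$. It remains to add $\dot\cM_0=\int\tr s\big((N+c)A-f\big)$.
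\end{proof}

Since $m(E)=0$, both $\cM$ and $\cM_0$ are invariant under constant rescaling of $h$.

\section{Stability}\label{sec:stab}

\subsection{Bridgeland stability for chains}
Fix $\kappa\in\mathbb R$ with $\kappa^2<\lambda$. The quantity $(d+v)/\rk$ is an increasing affine function of the slope with respect to $\omega_X+\omega_{FS}$. Harder--Narasimhan filtrations are unique, hence equivariant. Let $\cT$ be the class of chains whose torsion-free Harder--Narasimhan factors all have $d+v>2\kappa\rk$. Let $\cF$ be the class of torsion-free chains whose factors all have $d+v\le2\kappa\rk$. Each chain $G$ has a subchain $G_\cT\in\cT$ with $G/G_\cT\in\cF$.

\begin{defn}\label{def:stable}
A chain of bundles $E\neq0$ with $m(E)=0$ is \emph{stable} if $E\in\cT$ and the following holds. Whenever $0\neq S\in\cT$ and $\psi:S\to E$ has kernel in $\cF$, either $\psi$ is an isomorphism or $m(S)<0$.
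\end{defn}

The maps $\psi$ in the definition are exactly the subobjects of $E$ in the tilted heart $\langle\cF[1],\cT\rangle$. For the parameters of Lemma~\ref{lem:dhym}, ${\rm Im}\,Z$ is a positive multiple of $d+v-2\kappa\rk$, and ${\rm Im}(e^{-i\theta}Z)$ is a positive multiple of $m$. So in that case Definition~\ref{def:stable} is Bridgeland stability of $\cE$. For general $b,c,f$ and $\kappa=0$, it is Bridgeland stability for the charge twisted by the class of $b\,\omega_X+c\,\omega_{FS}$, with polarization $\sqrt\lambda(\omega_X+\omega_{FS})$.

Theorem~\ref{thm:main} is thus a special case of the following result. It also applies to Pingali's vector bundle Monge--Amp\`ere equation \cite{Pi} with any invariant volume form.

\begin{thm}\label{thm:general}
If $E$ is stable, then $\cM$ is coercive, and it attains its minimum over $\cH$ at a smooth solution of \eqref{eq:MA}.
\end{thm}

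\subsection{Positivity along the two factors}
In this subsection and the next we allow any $c\in[-1,0]$. For $i\in\{0,1\}$ and $j\geq1$ consider the maps
\begin{equation}\label{eq:maps}
\phi^j:G_{i+j}\longrightarrow G_{i-j},
\end{equation}
and let $V^i_j(G)$ be their kernels. Put $w^0_j=(1+c)j$ and $w^1_j=-cj$; these numbers are nonnegative. Since $n+c=(1+c)n-c(n-1)$ and $1=n-(n-1)$, any finitely supported sequence $(x_n)$ satisfies
\begin{equation}\label{eq:abel}
\sum_n(n+c)x_n=\sum_{i,j}w^i_j\,(x_{i+j}-x_{i-j}),\qquad
\sum_nx_n=\sum_{i,j}(-1)^ij\,(x_{i+j}-x_{i-j}).
\end{equation}

Let $\cP$ be the class of chains for which all the maps \eqref{eq:maps} are surjective, and $\cN$ the class for which they are all injective. It suffices to check surjectivity for $i=1$ and injectivity for $i=0$. The class $\cP$ is closed under quotients and $\cN$ under subchains. By \eqref{eq:abel}, $v\geq0$ on $\cP$ and $v\le0$ on $\cN$. If $G\in\cP\cap\cN$, then $G_{j+2}\to G_j$ is onto for all $j\geq0$, and it follows that $G=0$.

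Let $P_j$ be the chain of vector spaces with basis $e_{j,0},\dots,e_{j,j-1}$, where $e_{j,a}$ has weight $j-2a$ and is mapped to $e_{j,a+1}$. We set $e_{j,a}=0$ for $a\geq j$. Let $P'_j$, with basis $e'_{j,a}$, be the same chain with all weights lowered by one. These chains correspond to the bundles $\cO(1)^{\oplus j}$ and $\cO^{\oplus j}$ on $\PP^1$.

Let $G^\circ\subset G$ be the subchain generated by the $V^0_j(G)$. It is a quotient of $\bigoplus_jV^0_j(G)\otimes P_j$, so $G^\circ\in\cP$. Also $G/G^\circ\in\cN$. Indeed, let $x$ be a local section of $G_j$ with $\phi^jx\in G^\circ$. Locally $\phi^jx=\phi^jx'$ with $x'\in G^\circ_j$, and then $x-x'\in V^0_j(G)\subset G^\circ$. In particular $G\in\cP$ if and only if $G=G^\circ$.

Finally, let $G_n^+\subset G_n$ be the step of the Harder--Narasimhan filtration on $X$ which consists of the torsion and the factors with $d>0$. By functoriality these sheaves form a subchain $G^+$.

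\begin{lem}\label{lem:sign}
In each of the following cases $m(G)\le0$, with strict inequality if $\rk G>0$:
\begin{itemize}
\item[(a)] $G\in\cP\cap\cF$;
\item[(b)] $G\in\cN\cap\cT$;
\item[(c)] $G\in\cP$ and $G^+=0$;
\item[(d)] $G\in\cN$ and $G_n=G_n^+$ for $n\le0$.
\end{itemize}
\end{lem}
\begin{proof}
Apply the first identity of \eqref{eq:abel} to $x_n=d(G_n)$. In case (c) the kernels of the maps \eqref{eq:maps} have $d\le0$. In case (d) their cokernels have $d\geq0$. In both cases $m(G)\le-\lambda\rk G$.

In case (b) the torsion subchain satisfies (d), and the quotient by it is still in $\cN\cap\cT$. So in (a) and (b) we may assume $G$ is torsion-free. Let its Harder--Narasimhan factors have ranks $r_k$, invariants $v_k$, and decreasing slopes $s_k=(d_k+v_k)/r_k$. For a semistable chain, the Bogomolov inequality on $\cX$ states that $\sum(n+c)d(G_n)\le d(G)v(G)/\rk G$. Therefore
\[
m(G)\le\sum_k\Big(s_kv_k-\frac{v_k^2}{r_k}-\lambda r_k\Big)\le\sum_k(s_k-2\kappa)v_k+(\kappa^2-\lambda)\rk G .
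\]
In case (a), $s_k\le2\kappa$ and $\sum_{l\geq k}v_l\geq0$ for all $k$. In case (b), $s_k>2\kappa$ and $\sum_{l\le k}v_l\le0$ for all $k$. In both cases summation by parts gives $\sum(s_k-2\kappa)v_k\le0$.
\end{proof}

\begin{prop}\label{prop:tilt}
A chain of bundles $E\in\cT$ with $m(E)=0$ is stable if and only if it has the following property.
\begin{itemize}
\item[$(*)$] If $S\in\cP$ and $\psi:S\to E$ has kernel in $\cN$, then $m(S)\le0$. Equality forces either $\rk S=0$, or $\psi$ to be surjective with torsion kernel.
\end{itemize}
\end{prop}
\begin{proof}
Suppose $E$ is stable, and let $\psi$ be as in $(*)$. Put $S_1=S/(\ker\psi)_\cT$ and $S_2=(S_1)_\cT$. Then $(\ker\psi)_\cT\in\cN\cap\cT$ and $S_1/S_2\in\cP\cap\cF$, while $S_2\to E$ has kernel in $\cF$. Lemma~\ref{lem:sign} and stability give $m(S)\le m(S_2)\le0$. If equality holds, then $(\ker\psi)_\cT$ is torsion, $S_1=S_2$, and $S_2$ is zero or maps isomorphically to $E$.

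Conversely, assume $(*)$, and let $\psi$ be as in Definition~\ref{def:stable}. Put $S_1=S/(\ker\psi)^\circ$. Then $(\ker\psi)^\circ\in\cP\cap\cF$ and $S_1/S_1^\circ\in\cN\cap\cT$, and $(*)$ applies to $S_1^\circ\to E$. Thus $m(S)\le m(S_1^\circ)\le0$. If equality holds, then $\rk S=\rk S_1^\circ$. So either $S$ is torsion, or $\psi$ is surjective with torsion kernel. As $\ker\psi$ and $E$ are torsion-free, this means that $S=0$ or $\psi$ is an isomorphism.
\end{proof}

\subsection{Consequences of stability}

\begin{prop}\label{prop:pos}
If $E$ is stable, then $E\in\cP$ and $E=E^+$.
\end{prop}
\begin{proof}
We have $m(E^\circ)\le0$ by $(*)$, and $m(E/E^\circ)\le0$ by Lemma~\ref{lem:sign}(b). The sum is zero, so both vanish. Hence $\rk E^\circ=\rk E$, and $E^\circ=E$ by the equality case of $(*)$.

Next filter $E$ by $(E^+)^\circ\subset E^+\subset E$. The three pieces have $m\le0$, by $(*)$, (d) and (c) respectively. So $m(E/E^+)=0$, and the torsion-free chain $E/E^+$ vanishes.
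\end{proof}

We record two consequences. First, every $E_n$ is an iterated extension of stable bundles with $d>0$. Taking Narasimhan--Seshadri metrics \cite{NS} on these and scaling down the extensions, we get a smooth metric with $A>0$. We choose the reference metric $h_0$ in this way. Second, suppose $c>-1$, and let $U\neq0$ be a quotient chain of a fibre $E_x$. Since the maps \eqref{eq:maps} are onto for $U$, we have $\sum(n-1)\dim U_n\geq0$. Hence
\begin{equation}\label{eq:fibre}
\sum_n(n+c)\dim U_n>0 .
\end{equation}

For stable $E$ the sheaves $V^i_j=V^i_j(E)$ are subbundles of $E_{i+j}$. They form a quiver bundle $V$, whose arrows are the inclusions $V^1_j\to V^0_{j+1}$ and the maps $\phi:V^1_j\to V^0_{j-1}$, where $V^0_0=0$. For a quiver subsheaf $W\subset V$ put
\[
m(W)=\sum_{i,j}\Big(w^i_j\,d(W^i_j)-(-1)^ij\lambda\rk W^i_j\Big).
\]
By \eqref{eq:abel}, $m(V)=m(E)=0$.

\begin{prop}\label{prop:quiver}
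If $E$ is stable, then $m(W)<0$ for every quiver subsheaf $W\subset V$ which is nonzero and not of full rank.
\end{prop}
\begin{proof}
Consider the morphism of chains
\[
\bigoplus_jW^1_j\otimes P'_j\longrightarrow\bigoplus_jW^0_j\otimes P_j,\qquad
x\otimes e'_{j,a}\longmapsto x\otimes e_{j+1,a+1}-\phi x\otimes e_{j-1,a}.
\]
It is injective, as one sees from the largest $j$ occurring in an element of the kernel. Let $S$ be its cokernel. Then $S\in\cP$ and $m(S)=m(W)$. The evaluation $x\otimes e_{j,a}\mapsto\phi^ax$ descends to a morphism $\psi:S\to E$.

On each $P'_k$ the map $\phi^j$ from weight $j$ to weight $-j$ is bijective. By the snake lemma, $V^0_j(S)=W^0_j$, and $\psi$ induces the inclusion $W^0_j\subset V^0_j$. Thus $\ker\psi\in\cN$, and $(*)$ gives $m(W)\le0$.

Suppose equality holds. If $\rk S=0$, then every $W^0_j$ vanishes, and so does $W^1_j\subset W^0_{j+1}$. Otherwise $\psi$ is generically an isomorphism, so every $W^0_j$ has full rank. Since $\sum(-1)^ij\rk W^i_j=\rk S=\rk E=\sum(-1)^ij\rk V^i_j$, the same is true of every $W^1_j$.
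\end{proof}

\subsection{Comparison with $Z$-stability}
Here we use the parameters of Lemma~\ref{lem:dhym}, with weights shifted so that $c\in(-1,0]$. The hypothesis of Theorem~\ref{thm:corr} then says that all weights of $E$ are at least $1$.

\begin{prop}\label{prop:compare}
Suppose all weights of $E$ are at least $1$. Then conditions (i), (ii) and (iii) of Theorem~\ref{thm:corr} are equivalent. If $m(S)\le0$ for every subchain $S\subset E$, then $\cE$ is Bridgeland semistable.
\end{prop}
\begin{proof}
Every subquotient of $E$ lies in $\cP$. Condition (iii) says that $m(S)<0$ for $0\neq S\subsetneq E$. So (i) implies (iii) by $(*)$. Also (ii) implies (iii): apply (ii) to $S_\cT$ and Lemma~\ref{lem:sign}(a) to $S/S_\cT$.

Assume (iii). Then $m(E/E_\cT)\geq0$, so $E\in\cT$ by Lemma~\ref{lem:sign}(a), and (ii) follows. To prove (i) we check $(*)$. Given $\psi:S\to E$ as there, $S/S^+$ satisfies Lemma~\ref{lem:sign}(c). The chain $S^+\cap\ker\psi$ satisfies (d), because it agrees with $S^+$ in weights $n\le0$. Therefore $m(S)\le m(\psi(S^+))\le0$. Equality forces $\rk S=\rk\psi(S^+)$ and $\psi(S^+)\in\{0,E\}$, as required.

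The same argument with weak inequalities, followed by the second half of the proof of Proposition~\ref{prop:tilt}, gives the last assertion.
\end{proof}

\section{Coercivity of the Kempf--Ness functional}\label{sec:coer}

Fix $p>2$. From now on metrics are of class $W^{2,p}$; formulas \eqref{eq:D1} and \eqref{eq:D2} extend to these by density. We begin with the linear theory.

\begin{lem}\label{lem:linear}
Let $(V_q)$ be a quiver bundle on $X$ with arrows $\psi$. Let $w_q>0$, and let $f_q$ be smooth functions with means $\lambda_q$. Suppose that $\sum_q(w_qd(W_q)-\lambda_q\rk W_q)$ vanishes for $W=V$ and is negative for all other nonzero quiver subsheaves $W$. Then for each $R$ there are $\delta,C>0$ such that
\[
\mathcal Q(g):=\sum_q\Big(w_q\cD(g_q)-\int f_q\log\det(g_{0,q}^{-1}g_q)\Big)\geq\delta J(g)-C
\]
for all metrics $g=(g_q)$ with $|\psi|_g\le R$.
\end{lem}
\begin{proof}
For a fixed function $\chi$, we have $\cD(ge^{-\chi})=\cD(g)+\int\Delta\chi\,\log\det(g_0^{-1}g)+{\rm const}$. After fixed conformal changes we may therefore assume $f_q=\lambda_q$.

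The hypothesis is the stability condition of \cite{AG3}. It implies that $V$ is simple. By \cite[Theorem 3.1]{AG3}, there is a metric $g_*$ solving $w_qA_q+\sum_a[\psi_a,\psi_a^*]_q=\lambda_q$, where $a$ runs over the arrows. Write $g=g_*e^s$, and rescale so that $\int\tr s=0$. By \eqref{eq:D1} and this equation, $\mathcal Q(g)+\int|\psi|^2_g$ equals a constant plus
\[
\Phi=\sum_qw_q\int\big\langle\Psi(\ad s_q)\dbar s_q,\dbar s_q\big\rangle+\int\big\langle\Psi(\ad s)[s,\psi],[s,\psi]\big\rangle .
\]
Since $\Psi(t)\geq(2+|t|)^{-1}$, the Cauchy--Schwarz inequality gives
\[
\big(\|\dbar s\|_{L^1}+\|[s,\psi]\|_{L^1}\big)^2\le C\,\Phi\,(1+\|s\|_{L^1}).
\]
As $s$ is Hermitian, $\dbar s$ controls $\nabla s$. Simplicity of $V$ and compactness of $W^{1,1}\subset L^1$ then give $\|s\|_{L^1}\le C(\|\dbar s\|_{L^1}+\|[s,\psi]\|_{L^1})$. Hence $\Phi\geq\delta\|s\|_{L^1}-C$.
\end{proof}

Let $E$ be stable and $h$ a metric on $E$. Let $g^i_j$ be the restriction of $h$ to $V^i_j$, and let $u^i_j$ be its log determinant relative to $h_0$. The quotient metric on $E_{i-j}$ induced by \eqref{eq:maps} is $h_{i-j}e^{\tau^i_j}$, where
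\[
\tau^i_j=-\log\big(\phi^j(\phi^j)^*\big)\big|_{E_{i-j}} .
\]
Up to a function independent of $h$,
\begin{equation}\label{eq:det}
u_{i+j}-u_{i-j}=u^i_j+\tr\tau^i_j .
\end{equation}

\begin{prop}\label{prop:coer}
If $E$ is stable, there are $\delta,C>0$ such that every metric with $A\geq0$ satisfies
\[
\cM_0(h)\geq\delta J(h)-C\log\big(2+\sup|\phi|_h\big).
\]
\end{prop}
\begin{proof}
Let $R=2+\sup|\phi|_h$. Replacing $h_n$ by $R^nh_n$ preserves $A$, divides $|\phi|$ by $R$, and changes $\cM_0$ and $J$ by $O(\log R)$. So we may assume $|\phi|\le1$. Then
\begin{equation}\label{eq:tau}
\tau^i_j\geq0,\qquad\tr\tau^0_j\le\tr\tau^1_{j+1}.
\end{equation}
The second inequality holds because $\phi^{j+1}(\phi^{j+1})^*\le\phi^j(\phi^j)^*$ on $E_{-j}$.

\emph{Case 1: $c\in(-1,0)$.} By \eqref{eq:D2} and \eqref{eq:D1},
\[
\cD(h_{i+j})-\cD(h_{i-j})\geq\cD(g^i_j)+\int\tr(\tau^i_jA_{i-j})-C\geq\cD(g^i_j)-C .
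\]
This is where we use $A\geq0$. By \eqref{eq:abel}, \eqref{eq:det} and \eqref{eq:tau},
\[
-\sum_nu_n\geq-\sum_{i,j}(-1)^ij\,u^i_j+\sum_j\tr\tau^1_j-C .
\]
Let $\mathcal Q$ be the functional of Lemma~\ref{lem:linear} for the quiver bundle $V$, with weights $w^i_j>0$ and functions $(-1)^ijf$. The two inequalities and \eqref{eq:abel} give
\[
\cM_0(h)\geq\mathcal Q(g)+\sum_j\int f\tr\tau^1_j-C .
\]
The arrows of $V$ are uniformly bounded. The hypothesis of Lemma~\ref{lem:linear} holds by Proposition~\ref{prop:quiver}; proper subsheaves of full rank have $m<0$ because the weights are positive. Put $\sigma=\log(g_0^{-1}g)$. After rescaling $h$ we obtain
\[
\cM_0(h)\geq\delta\int\Big(|\sigma|+\sum_j\tr\tau^1_j\Big)-C .
\]

It remains to bound $s=\log(h_0^{-1}h)$. The chain $E$ is generated by the $V^0_j$ and $|\phi|\le1$, so the largest eigenvalue of $s$ is at most $|\sigma|+C$. By \eqref{eq:abel}, \eqref{eq:det} and \eqref{eq:tau}, $|\tr s|\le C(1+|\sigma|+\sum\tr\tau^1_j)$. Hence $|s|$ satisfies a bound of the same form, and the claim follows.

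\emph{Case 2: $c$ is an integer.} For small $\varepsilon>0$, put $c_\pm=c\pm\varepsilon$ and $f_\pm=f\pm\varepsilon\,d(E)/\rk E$. The corresponding quantities satisfy $m_\pm(E)=0$ and $\cM_0=\frac12(\cM_0^++\cM_0^-)$. We normalize $c=0$ to treat $\cM_0^-$, and $c=-1$ to treat $\cM_0^+$. In each case $c_\pm\in(-1,0)$, and Propositions~\ref{prop:pos} and~\ref{prop:quiver} apply to the unperturbed parameters.

The negative numbers $m(W)$ in Proposition~\ref{prop:quiver} lie in a finite union of cosets of a lattice, so they are at most some $-\delta_0<0$. Degrees of subsheaves of $V$ are bounded above, so $m_\pm(W)\le(1-\varepsilon)m(W)+C\varepsilon$. This is negative for small $\varepsilon$. Case 1 used only this inequality, $E\in\cP$, and the positivity of $f$. It therefore applies to both $\cM_0^\pm$.
\end{proof}

By \eqref{eq:R0} and $\cI\geq0$, Proposition~\ref{prop:coer} proves the coercivity statement of Theorem~\ref{thm:general}.

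\section{Solving the obstacle problem}\label{sec:obs}

In this section and the next, $E$ is stable and $c\in(-1,0]$. Take $K$ so large that $1/K<A(h_0)<K$. Given numbers $0<a_n\le1/K$, let
\[
\cH_K=\{h\in W^{2,p}:\ a_n\le A_n\le K\text{ almost everywhere, for every weight }n\}.
\]
No condition is imposed on $B$. We normalize metrics by $\int\sum u_n=0$. We will use the standard inequality
\begin{equation}\label{eq:logtr}
\Delta\log\tr(h^{-1}h')\geq\frac{\tr\big((A(h)-A(h'))\,h^{-1}h'\big)}{\tr(h^{-1}h')} .
\end{equation}

\begin{lem}\label{lem:min}
The functional $\cM$ attains its minimum on $\cH_K$. Every minimizer satisfies $\sup|\phi_n|^2\le C_K/a_n$, where $C_K$ does not depend on the numbers $a_n$.
\end{lem}
\begin{proof}
Write $\cI=\sum\cI_n$ with $\cI_n=\frac12\int\tr(A_{n-2}\phi_n\phi_n^*+A_n\phi_n^*\phi_n)\geq0$. By \eqref{eq:boch}, $\Delta|\phi_n|^2\geq-K|\phi_n|^2$ on $\cH_K$. The mean value inequality gives
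\begin{equation}\label{eq:In}
\sup|\phi_n|^2\le C_K\int|\phi_n|^2\le 2C_K\,\cI_n/a_n .
\end{equation}
By Proposition~\ref{prop:coer}, $\cM$ is then bounded below on $\cH_K$, and both $\sup|\phi|$ and $J$ are bounded along a minimizing sequence. By \eqref{eq:logtr}, applied in both orders, the metrics are uniformly equivalent to $h_0$. Integrating $\Delta\tr(h_0^{-1}h)$ bounds them in $W^{1,2}$.

In a local holomorphic frame, where $h$ has matrix $H$, the form $H^{-1}\partial H$ is now bounded in $L^2$, and its $\dbar$ is bounded in $L^\infty$. So the sequence is bounded in $W^{2,p}$. A subsequence converges weakly in $W^{2,p}$ and strongly in $C^1$. The curvatures converge weakly, so the limit lies in $\cH_K$ and is a minimizer.

Multiplying all $h_k$ with $k\geq n$ by $e^t$ preserves $\cH_K$. It changes $\cM_0$ by a fixed multiple of $t$, and multiplies $\cI_n+\cI_{n+1}$ by $e^{-t}$. At a minimizer, $\cI_n+\cI_{n+1}$ therefore equals a topological constant. Now apply \eqref{eq:In}.
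\end{proof}

At a minimizer we have $B_n\le n+c+|\phi_{n+2}|^2\le C+C_K/a_{n+2}$, the last term being absent if $E_{n+2}=0$. We can therefore choose the $a_n$, by descending induction on $n$, so that every minimizer satisfies
\begin{equation}\label{eq:an}
a_nB_n<f .
\end{equation}
Fix such a choice for each $K$, and let $h=h_K$ be a minimizer.

\begin{prop}\label{prop:KKT}
There is a Hermitian endomorphism $\nu\in W^{2,p}$ such that, almost everywhere,
\begin{equation}\label{eq:KKT}
\mu(h)=\Delta\nu,\qquad\nu\geq0,\qquad A\nu=K\nu .
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal B$ be the convex set of $h$-Hermitian $A'\in L^\infty$ with $a_n\le A'_n\le K$. Let $\Pi_0$ be the $L^2$ projection onto the finite dimensional space $\ker\Delta$ of parallel Hermitian endomorphisms. The eigenvalues of $\Pi_0A$ are values of $d/\rk$ on holomorphic direct summands of the $E_n$. Such a summand is both a subbundle and a quotient, so the bounds on $A(h_0)$ place these values in $(1/K,K)$. Hence $\Pi_0A$ is an interior point of $\mathcal B$.

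Let $A'$ be any interior point with $\Pi_0A'=\Pi_0A$, and let $s\in W^{2,p}$ be any solution of $-\Delta s=A'-A$. Then $s$, $\nabla s$ and $\nabla_{\bar z}\nabla_zs=\Delta s-\frac12[A,s]$ are bounded. By \eqref{eq:var},
\[
e^{ts/2}A(he^{ts})e^{-ts/2}=(1-t)A+tA'+O(t^2)\quad\text{in }L^\infty .
\]
So $he^{ts}\in\cH_K$ for small $t>0$, and $\int\tr(s\mu)\geq0$. We may add any parallel section to $s$, so $\Pi_0\mu=0$. As $\mu\in L^\infty$, we can write $\mu=\Delta\nu$ with $\nu\in W^{2,p}$.

The inequality now reads $\int\tr\nu(A'-A)\le0$. By convexity it extends to all $A'\in\mathcal B$ with $\Pi_0A'=\Pi_0A$. These finitely many linear constraints are satisfied at an interior point of $\mathcal B$, so they admit Lagrange multipliers. After adding a parallel section to $\nu$, the inequality therefore holds for all $A'\in\mathcal B$. It follows that, almost everywhere, $A_n=K$ on the positive eigenspaces of $\nu_n$ and $A_n=a_n$ on the negative ones.

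Let $\chi$ be a smooth nondecreasing function which is negative on $(-\infty,0)$ and zero on $[0,\infty)$. Monotonicity of $\chi$ gives $\int\tr(\chi(\nu)\Delta\nu)\le0$. On the other hand,
\[
\tr\big(\chi(\nu_n)\mu_n\big)=\tr\Big(\chi(\nu_n)\big(a_nB_n-f-\tfrac12\{\xi,\xi^*\}_n\big)\Big).
\]
By \eqref{eq:an}, this is positive wherever $\chi(\nu_n)\neq0$. Hence $\nu\geq0$.
\end{proof}

Let $\Omega=\{\nu\neq0\}$, and let $\underline B$ denote the least eigenvalue of $B$. Since $\tr A\geq K$ almost everywhere on $\Omega$,
\begin{equation}\label{eq:Omega}
|\Omega\cap D|\le K^{-1}\int_D\tr A\quad\text{for every measurable }D,\qquad|\Omega|\le C/K .
\end{equation}
Almost everywhere outside $\Omega$ we have $\Delta\nu=0$, so $\mu=0$. Evaluating \eqref{eq:mu} on a unit eigenvector $e$ for $\underline B$ gives $\underline B\langle Ae,e\rangle\geq f$. Thus
\begin{equation}\label{eq:off}
B>0\quad\text{and}\quad\tr A\geq f/\underline B\qquad\text{almost everywhere on }X\setminus\Omega .
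\end{equation}

\section{A priori estimates}\label{sec:est}

We now estimate the minimizers $h=h_K$ for large $K$. All constants are independent of $K$. There are four steps.
\begin{itemize}
\item Step 1: bound $\phi$, $\nu$ and $h$ in $C^0$, using stability and a conservation law.
\item Step 2: prove a local curvature estimate which remains valid where $B$ degenerates.
\item Step 3: bound $h$ in $C^{3/4}$ by a blow-up argument.
\item Step 4: bound $B$ from below.
\end{itemize}

Using a fixed finite atlas, we attach to each $x\in X$ a holomorphic coordinate $z$ centred at $x$ and a graded holomorphic frame over $\{|z|<2\}$. For $r\le1$ let $D_r(x)=\{|z|<r\}$, and put $\gamma_{x,r}=\frac1\pi\log^+(r/|z|)$. If $\bar u(r)$ is the mean of $u$ over the circle $|z|=r$, Green's formula reads
\begin{equation}\label{eq:green}
\bar u(r)-u(x)=\int\gamma_{x,r}\,\Delta u .
\end{equation}

Call $\rho\le1$ \emph{good} if $\Omega$ fills at most half of every disc $D_\rho(x)$, with respect to Lebesgue measure in $z$. By \eqref{eq:Omega}, $\rho=CK^{-1/2}$ is good for a suitable $C$.

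\begin{lem}\label{lem:growth}
Let $\rho$ be good. Suppose $u\in W^{2,p}(X)$ satisfies $u\le M$ almost everywhere outside $\Omega$, and $\Delta u\geq-g$ with $g\geq0$. Then $\sup u\le M+2\sup_x\int\gamma_{x,\rho}\,g$.
\end{lem}
\begin{proof}
We may assume $\sup u>M$. At a maximum point $x$, average \eqref{eq:green} over $r\le\rho$. This gives $\sup u\le\frac12(M+\sup u)+\int\gamma_{x,\rho}\,g$.
\end{proof}

\subsection{The $C^0$ estimate}

\begin{prop}\label{prop:C0}
We have $|\phi|^2+\tr\nu\le C$ and $C^{-1}h_0\le h\le Ch_0$.
\end{prop}
\begin{proof}
By \eqref{eq:trace} and \eqref{eq:KKT},
\begin{equation}\label{eq:cons}
\Delta\big(|\phi|^2+\tr\nu\big)=\sum_n(n+c)\tr A_n-f\rk E .
\end{equation}
The right side is at least $-CK$. Almost everywhere outside $\Omega$ we have $|\phi|^2+\tr\nu\le R_0^2$, by \eqref{eq:off} and \eqref{eq:R0}. Lemma~\ref{lem:growth} with $\rho=CK^{-1/2}$ gives the first bound.

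Since $\cM_0(h)\le\cM(h)\le\cM(h_0)$, Proposition~\ref{prop:coer} now bounds $J(h)$. With our normalization this bounds $\log(h_0^{-1}h)$ in $L^1$. By \eqref{eq:logtr} and $A\geq0$, we have $\Delta\log\tr(h^{-1}h_0)\geq-C$. Hence $h\geq C^{-1}h_0$.

Put $U=\sum(n+c)u_n$. As $\Delta u_n=\tr A_n(h_0)-\tr A_n$, equation \eqref{eq:cons} shows that $\Delta(U+|\phi|^2+\tr\nu)$ is a fixed smooth function. Since $U$ is bounded in $L^1$, we get $|U|\le C$. On the other hand, \eqref{eq:det} gives
\[
U=(1+c)\sum_nu_n+\sum_jj\,\big(u^1_j+\tr\tau^1_j\big)+O(1).
\]
Here $u^1_j\geq-C$ by the lower bound on $h$, and $\tr\tau^1_j\geq-C$ by the bound on $\phi$. Because $1+c>0$, we conclude that $\sum u_n\le C$. Together with the lower bound, this gives $h\le Ch_0$.
\end{proof}

\subsection{A local curvature estimate}
Fix $\alpha=3/4$, and put $L=1+\|h_0^{-1}h\|_{C^\alpha}$. This is finite, but not yet known to be bounded. Given $x$, we change the frame by a constant matrix so that the matrix $H$ of $h$ satisfies $H(x)=I$. By Proposition~\ref{prop:C0} this change is uniformly bounded. Suppressing contraction with $\omega_X$, we have
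\begin{equation}\label{eq:H}
\begin{aligned}
\Delta H&=\dbar H\,H^{-1}\partial H-H(A-b),\\
\Delta H^{-1}&=H^{-1}\partial H\,H^{-1}\dbar H\,H^{-1}+(A-b)H^{-1}.
\end{aligned}
\end{equation}
Both quadratic terms are positive semidefinite.

\begin{lem}\label{lem:pot}
For $r\le1$ and $\delta=Lr^\alpha$ we have
\[
\int\gamma_{x,r}\tr A\le C\delta,\qquad\int\gamma_{x,r}\big(1+|\nabla H|^2+|\xi|^2\big)\le C\delta^2 .
\]
If $\rho$ is good, then $B\geq-CL\rho^\alpha$ and $\tr\nu\le C(L\rho^\alpha)^2$ on all of $X$.
\end{lem}
\begin{proof}
On $D_r(x)$ we have $|H-I|\le C\delta$, and $r\le\delta$. The first bound is \eqref{eq:green} applied to $\log\det H$. The function $\sigma=\tr(H+H^{-1}-2I)$ satisfies $0\le\sigma\le C\delta^2$, and by \eqref{eq:H},
\[
\Delta\sigma\geq C^{-1}|\nabla H|^2-C\delta(1+\tr A).
\]
Applying \eqref{eq:green} to $\sigma$, and using $|\xi|\le C(1+|\nabla H|)$, gives the second bound.

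The function $\underline B$ is a Lipschitz function of $H$ and the matrix of $\phi$. If $\rho$ is good, then $\underline B>0$ somewhere in each $D_\rho(x)$, by \eqref{eq:off}. So $\underline B\geq-CL\rho^\alpha$. By \eqref{eq:trace} and \eqref{eq:KKT}, it follows that
\[
\Delta\tr\nu\geq-CL\rho^\alpha\tr A-|\xi|^2-C .
\]
Lemma~\ref{lem:growth} with $M=0$ and the first two bounds complete the proof.
\end{proof}

The operator $A\mapsto\{A,B\}$ degenerates on the kernel of $B$. The next lemma shows that the Laplacian along $\PP^1$ is nondegenerate there.

\begin{lem}\label{lem:gap}
There are $\epsilon_0,C>0$ with the following property. Let $s$ be a Hermitian endomorphism of $E_x$ whose image lies in the sum of the eigenspaces of $B(x)$ with eigenvalue at most $\epsilon_0$. Then $|s|\le C|[\phi(x),s]|$.
\end{lem}
\begin{proof}
Suppose not. By Proposition~\ref{prop:C0} we can pass to a limit. We obtain a point $x$, an inner product on $E_x$, and a Hermitian $s\neq0$ which commutes with $\phi(x)$ and has $B\le0$ on its image $U$. The graded subspace $U$ is preserved by $\phi$ and $\phi^*$, so it is a direct summand of the chain $E_x$. Thus $\tr(B|_U)=\sum(n+c)\dim U_n$, which is positive by \eqref{eq:fibre}. This is a contradiction.
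\end{proof}

\begin{prop}\label{prop:key}
Let $0<\epsilon\le\epsilon_0$ and $\epsilon<\epsilon'\le1$. Suppose that $B\geq-\epsilon$ on $X$, and that $B(x)$ has no eigenvalue in $(\epsilon,\epsilon')$. Then for $r\le1$ and $\delta=Lr^\alpha$,
\[
\int\gamma_{x,r}\tr A\le C\Big(\epsilon+\frac{\delta^2+\epsilon\delta+\sup\tr\nu}{\epsilon'}\Big).
\]
\end{prop}
\begin{proof}
Write $\gamma=\gamma_{x,r}$. Consider the Hermitian matrices
\[
\hat A=H^{1/2}AH^{-1/2},\qquad\hat B=H^{1/2}BH^{-1/2},\qquad\Gamma=\int\gamma\hat A\geq0 .
\]
We must bound $\tr\Gamma$. Let $\Pi$ be the spectral projection of $B(x)$ for the eigenvalues at most $\epsilon$. Put $\Gamma'=\Pi\Gamma\Pi$ and $\Gamma''=(I-\Pi)\Gamma(I-\Pi)$.

We first bound $\Gamma''$ using the equation. On $D_r(x)$ we have $\hat B=B(x)+O(\delta)$, and $\tr(AB)=|\xi|^2+f\rk E+\Delta\tr\nu$. By \eqref{eq:green} and Lemma~\ref{lem:pot},
\[
\tr\big(\Gamma B(x)\big)\le C\delta^2+\sup\tr\nu .
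\]
The left side is at least $\epsilon'\tr\Gamma''-\epsilon\tr\Gamma'$, and $\tr\Gamma'\le C\delta$. Therefore
\begin{equation}\label{eq:G2}
\epsilon'\tr\Gamma''\le C(\delta^2+\epsilon\delta)+\sup\tr\nu .
\end{equation}

We next bound $\Gamma'$ using the lower bound on $B$. With $\phi=\phi(x)$, define
\[
\square s=\tfrac12\big([\phi,[\phi^*,s]]+[\phi^*,[\phi,s]]\big).
\]
For Hermitian $s$ we have $\tr(s\,\square s)=|[\phi(x),s]|^2$. The matrix $\hat B$ is a smooth function of $H$ and the matrix of $\phi$. By \eqref{eq:var}, its Taylor expansion on $D_r(x)$ is
\[
\hat B=B(x)+\square(H-I)+\ell\big(\phi-\phi(x)\big)+O(\delta^2),
\]
where $\ell$ is real linear. Take the mean over $|z|=r$. The term in $\ell$ drops out because $\phi$ is holomorphic. By \eqref{eq:green}, \eqref{eq:H} and Lemma~\ref{lem:pot}, the mean of $H-I$ is $-\Gamma+O(\delta^2)$. As $\hat B\geq-\epsilon$, we obtain
\[
\square\Gamma\le B(x)+\epsilon+C\delta^2 .
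\]
Pairing with $\Gamma'\geq0$ gives $\tr(\Gamma'\square\Gamma)\le(2\epsilon+C\delta^2)\tr\Gamma'$. By Lemma~\ref{lem:gap}, $\tr(\Gamma'\square\Gamma')\geq C^{-1}|\Gamma'|^2$. Hence
\[
|\Gamma'|\le C\big(\epsilon+\delta^2+|\Gamma-\Gamma'|\big).
\]
Since $\Gamma\geq0$, we have $|\Gamma-\Gamma'|\le C\big((\tr\Gamma'\tr\Gamma'')^{1/2}+\tr\Gamma''\big)$. So $\tr\Gamma\le C(\epsilon+\delta^2+\tr\Gamma'')$, and \eqref{eq:G2} finishes the proof.
\end{proof}

\subsection{The H\"older estimate}

\begin{prop}\label{prop:holder}
We have $L\le C$.
\end{prop}
\begin{proof}
Suppose that $L_k\to\infty$ along a sequence of minimizers, with upper obstacles $K_k$. We pass to subsequences without comment. Choose $x_k$, and a point $y_k$ with coordinate $|z(y_k)|=r_k$, such that
\[
|H_k(y_k)-H_k(x_k)|\geq C^{-1}\delta_k,\qquad\delta_k:=L_kr_k^\alpha .
\]
By Proposition~\ref{prop:C0}, $\delta_k\le C$, so $r_k\to0$. The functions
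\[
Y_k(z)=\delta_k^{-1}\big(H_k(r_kz)-I\big)
\]
satisfy $|Y_k(z)-Y_k(z')|\le C|z-z'|^\alpha$. They converge locally uniformly on $\mathbb C$ to a nonconstant function $Y$ with $|Y(z)|\le C|z|^\alpha$.

We first note that $\delta_k\to0$. Otherwise $H_k(r_kz)^{-1}$ converges to a bounded nonconstant function on $\mathbb C$. By \eqref{eq:H} and $A\geq0$, its quadratic form on each constant vector is subharmonic. This contradicts the Liouville theorem for subharmonic functions in the plane.

We claim that for every $R$,
\begin{equation}\label{eq:claim}
\delta_k^{-1}\int_{D_{Rr_k}(x_k)}\tr A\longrightarrow0 .
\end{equation}
If $K_kr_k^2/\delta_k\to0$, this follows from $A\le K_k$. So assume $\delta_k\le C_1K_kr_k^2$. By \eqref{eq:Omega} and Lemma~\ref{lem:pot}, for any fixed $R_1$, all large $k$ and every $x$,
\[
|\Omega\cap D_{R_1r_k}(x)|\le CK_k^{-1}R_1^\alpha\delta_k\le CC_1R_1^\alpha r_k^2 .
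\]
Hence $R_1r_k$ is good for a large fixed $R_1$. Lemma~\ref{lem:pot} then gives $B\geq-C_2\delta_k$ and $\tr\nu\le C_2\delta_k^2$.

Each eigenvalue of $B(x_k)$, divided by $\delta_k$, either stays bounded or tends to $+\infty$. After increasing $C_2$, the hypotheses of Proposition~\ref{prop:key} therefore hold with $\epsilon=C_2\delta_k$ and some $\epsilon'=\epsilon_k'\le1$ satisfying $\epsilon'_k/\delta_k\to\infty$. Apply it with radius $R'r_k$, where $R'>R$ is fixed. We get
\[
\frac1\pi\log\frac{R'}{R}\ \limsup_{k\to\infty}\ \delta_k^{-1}\int_{D_{Rr_k}(x_k)}\tr A\le CC_2 .
\]
The right side does not depend on $R'$. Letting $R'\to\infty$ proves \eqref{eq:claim}.

By \eqref{eq:H}, the $L^1$ norm of the Euclidean Laplacian of $Y_k$ on $\{|z|<R\}$ is at most
\[
C\delta_k^{-1}\int_{D_{Rr_k}(x_k)}\big(1+|\nabla H_k|^2+\tr A\big).
\]
This tends to zero, by Lemma~\ref{lem:pot}, $\delta_k\to0$ and \eqref{eq:claim}. So $Y$ is harmonic with sublinear growth, and hence constant. This is a contradiction.
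\end{proof}

\subsection{The lower bound for $B$}

\begin{prop}\label{prop:B}
For all sufficiently large $K$ we have $B\geq C^{-1}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:pot} with $\rho=CK^{-1/2}$, and use Proposition~\ref{prop:holder}. As $K\to\infty$ we get $B\geq-o(1)$ and $\sup\tr\nu=o(1)$.

If the proposition fails, there are $K_k\to\infty$ and points $x_k$ with $\underline B(x_k)\to0$. We may assume that all eigenvalues of $B(x_k)$ converge. Proposition~\ref{prop:key} then applies with $\epsilon=\epsilon_k\to0$ and a fixed $\epsilon'>0$. For each fixed $r$ it gives
\[
\limsup_{k\to\infty}\int\gamma_{x_k,r}\tr A\le Cr^{2\alpha}/\epsilon' .
\]
On the other hand, $\underline B\le Cr^\alpha+o(1)$ on $D_r(x_k)$, and $|\Omega|\to0$. By \eqref{eq:off},
\[
\liminf_{k\to\infty}\int\gamma_{x_k,r}\tr A\geq C^{-1}r^{2-\alpha}.
\]
Since $2\alpha>2-\alpha$, these bounds are incompatible for small $r$.
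\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Coercivity was proved in Section~\ref{sec:coer}. Let $h=h_K$, and let $M=1+\sup|\nabla H|$, the supremum being taken over our fixed atlas. For small $\eta>0$, apply the interior gradient estimate for Poisson's equation to \eqref{eq:H}, on discs of radius $\eta/M$. By Proposition~\ref{prop:holder},
\[
M\le C+C\eta^{\alpha-1}M^{1-\alpha}+C\eta\big(M+M^{-1}\sup|A|\big).
\]
It follows that for every small $\eta$,
\begin{equation}\label{eq:interp}
\sup|\xi|^2\le CM^2\le C\eta\sup|A|+C_\eta .
\end{equation}
In particular $\sup|\xi|^2=o(K)$ as $K\to\infty$. Pairing \eqref{eq:KKT} with $\nu$ gives
\[
0\geq\int\tr(\nu\Delta\nu)=\int\tr\Big(\nu\big(KB-f-\tfrac12\{\xi,\xi^*\}\big)\Big)\geq\big(C^{-1}K-o(K)\big)\int\tr\nu ,
\]
where we used Proposition~\ref{prop:B}. Thus $\nu=0$ for large $K$, and $\mu(h_K)=0$.

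The trace of the equation and Proposition~\ref{prop:B} give $\tr A\le C(1+|\xi|^2)$. Combined with \eqref{eq:interp}, this bounds $A$ and $\nabla H$ independently of $K$. Since $B\geq C^{-1}$, equation \eqref{eq:mu} expresses $A$ as a smooth function of the point, $H$ and $\nabla H$. The $W^{2,p}$ and Schauder estimates for \eqref{eq:H} now show that $h_K$ is smooth, with bounds of all orders independent of $K$.

A subsequence converges smoothly to a solution $h_\infty$ with $B>0$. Evaluating \eqref{eq:mu} on eigenvectors of $A$ shows that $A>0$, so $h_\infty\in\cH$. Any $h'\in\cH$ lies in $\cH_K$ for large $K$, and so $\cM(h_\infty)=\lim\cM(h_K)\le\cM(h')$. This proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:dhym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Conditions (i)--(iii) are equivalent by Proposition~\ref{prop:compare}, and they imply (iv) by Theorem~\ref{thm:main}.

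Suppose $\cH\neq\emptyset$, and let $0\neq S\subsetneq E$ have $m(S)\geq0$. Since every $n+c$ is positive, $S$ does not have full rank. Replace $S$ by the saturation of $S^+$. By Lemma~\ref{lem:sign}(c) this is nonzero, and $m(S)$ does not decrease. We now have $S=S^+$, and $E/S$ is locally free.

Both $S$ and $E/S$ carry metrics with $A>0$; for $E/S$ take the quotient of a metric in $\cH$. Multiplying the weight $n$ part by $R^n$, with $R$ large, makes $\phi$ small. Since $N+c>0$, we can thus arrange $B>0$ as well. Call the resulting metrics $h_S$ and $h_{E/S}$. Choose a smooth graded splitting of $E$, and put $h_t=e^{-t}h_S\oplus h_{E/S}$.

In a unitary gauge, the pair $(\dbar_E,\phi)$ differs from that of $S\oplus E/S$ by $O(e^{-t/2})$ in $C^\infty$. So $h_t\in\cH$ for large $t$. If $\pi_S$ is the orthogonal projection onto $S$, then
\[
\frac{d}{dt}\cM(h_t)=-\int\tr\big(\pi_S\,\mu(h_t)\big)=-|X|\,m(S)+O(e^{-t/2}).
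\]
Since $J(h_t)\to\infty$, the functional $\cM$ is not coercive. If $m(S)>0$, it is unbounded below. This proves that (iv) implies (iii). With the last part of Proposition~\ref{prop:compare}, it also proves the assertion about semistability. The final statement follows from this and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vortex}]
For $\theta<\pi/2$, apply Theorem~\ref{thm:corr}. Let $\theta\geq\pi/2$. That Bridgeland stability implies $Z$-stability for bundles of vortex type is proved in \cite[\S8.3]{CZ}.

Conversely, suppose $\cE$ is $Z$-stable, so that $E\in\cT$. By \cite[\S4.3]{CZ}, the map $\phi:E_2\to E_0$ is then an isomorphism of line bundles, and $c=\varsigma\cot\theta\in(-1,0]$. Thus $E=E_2\otimes P_2$. We verify $(*)$.

Let $S\in\cP$, and let $\psi:S\to E$ have kernel in $\cN$. Then $V^0_j(S)$ embeds in $V^0_j(E)$, which is $E_2$ for $j=2$ and zero otherwise. Since $S=S^\circ$, it follows that $S=W\otimes P_2$ for a subsheaf $W\subset E_2$. If $W\neq0$, then $m(S)=2(1+c)\big(d(W)-d(E_2)\big)\le0$, with equality only for $W=E_2$. By Proposition~\ref{prop:tilt}, $\cE$ is Bridgeland stable. Existence follows from Theorem~\ref{thm:main}.
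\end{proof}

\end{document}
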